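# Lattice approaches to dilute Fermi gases: The $n^{1/3}$ law beyond mean field and its cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground-state energy of the three-dimensional attractive Hubbard model at small filling $n$, in the thermodynamic limit and throughout the BCS-BEC crossover. For every smooth cubic-symmetric dispersion with a single parabolic minimum, we prove that the energy in Fermi-gas units differs from its universal dilute limit by $O(n^{1/3})$. The exponent cannot be improved in general. Up to a higher power of $n$, the correction depends on the lattice only through two lengths of the two-body problem: the effective range and a length measuring the violation of Galilean invariance. There are lattices on which both vanish, and on these the $n^{1/3}$ correction is absent. The proof rests on a Lee-Yang bound for pair correlations and a power-law suppression of three-body encounters.

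## I. Introduction

The ground-state energy per particle of a dilute two-component Fermi gas is expected to be $\frac35E_F\,\xi(\eta)$. Here $\eta=(k_Fa)^{-1}$, $a$ is the scattering length, and the function $\xi$ is universal. Much of what is known about $\xi$ comes from lattice simulations at finite filling $n$. Extrapolating them requires knowing how the limit $n\to0$ is approached.

Privitera and Capone [1] addressed this question in static mean-field theory. They found corrections proportional to $n^{1/3}$ and computed the coefficient for a sharply truncated parabolic band. They concluded that the corrections are not fixed by low-energy scattering, and that no choice of lattice removes them.

Work beyond mean field suggests a different picture. The lattice two-body amplitude depends on the total momentum of the pair [2], so tuning the effective range to zero [3] removes only one of two leading terms. Werner and Castin [4] derived the first-order energy shift due to both terms and proposed "magic" dispersions that cancel them. Few-body calculations support this proposal [5]. The derivation perturbs around the zero-range gas, however, and gives no bound on the remainder, which includes encounters of three or more fermions. On the rigorous side, stability of the zero-range gas was proved for $N+1$ particles by Moser and Seiringer [6]. Goto [7] recently proved it for all particle numbers, together with the existence of the thermodynamic limit. To our knowledge, no rate of convergence has been proved for the lattice equation of state.

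In this work we prove the $n^{1/3}$ bound for the exact ground state, show that it is sharp, and prove the cancellation predicted in Ref. [4]. The mean-field exponent of Ref. [1] is thus correct, but the leading correction can be removed.

Section II introduces the models and the paths that connect them. Section III establishes bounds on their correlation functions. Section IV states and proves the main theorem. Sections V and VI discuss its scope.

## II. From the lattice to the dilute limit

### A. Interaction: the scattering length

We set $\hbar$, the mass and the lattice spacing to one, and consider

$$H=\sum_{k\sigma}(\epsilon_k-\mu)n_{k\sigma}-g\sum_xn_{x\uparrow}n_{x\downarrow}.\tag{1}$$

A dispersion is *admissible* if it is smooth on the Brillouin torus, cubic-symmetric, positive for $k\ne0$, and equal to $k^2/2+O(k^4)$. Nearest-neighbor hopping is an example. The scattering length is given by

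$$\frac1{4\pi a}=\frac1{g_c}-\frac1g,\qquad \frac1{g_c}=\int\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_k}.\tag{2}$$

Let $E_0$ be the lowest eigenvalue of $H$ on a torus of side $L$. The pressure $p(\mu,a)=-\lim E_0/L^3$ is the Legendre transform of the ground-state energy per site $e(n,a)$. With $k_F=(3\pi^2n)^{1/3}$ and $E_F=k_F^2/2$, we define $\xi_n(\eta)=e/(\frac35nE_F)$ at $1/a=\eta k_F$.

### B. Lattice dispersion and the two lengths

To deform one lattice into another we need a larger class of Hamiltonians. A *model* has finitely many bands, grouped into channels $i=0,1,\dots$, with the following data.

- The kinetic energy is a real symmetric matrix $h(k)$ that does not mix channels.
- Channel $i$ has a weight $w_i\ge0$, with $w_0=1$. It also has an orbital $f^i_x$ at each site, with real form factor $\hat f^i(k)$.
- Both $h$ and $\hat f^i$ are smooth and cubic-symmetric.
- The matrix $h(k)$ is positive definite, except in channel 0 at $k=0$. There $h=\frac12k^2\mathbb 1+O(k^4)$ and $\hat f^0=e_1+O(k^2)$, where $e_1$ is the first basis vector.

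For a real orbital $\phi$ put $b(\phi)=c_\downarrow(\phi)c_\uparrow(\phi)$. For a real symmetric matrix $\rho=\sum_j\lambda_j\phi_j\phi_j^T$ put $b(\rho)=\sum_j\lambda_jb(\phi_j)$. With $d\Gamma$ denoting second quantization summed over spin, the Hamiltonian is

$$H=d\Gamma(h-\mu)-g\sum_xb_x^\dagger b_x,\qquad b_x=b(P_x),\qquad P_x=\sum_iw_if_x^if_x^{iT}.\tag{3}$$

The free propagator of a pair is

$$\Pi_t(x)=\sum_iw_i^2G^i_t(x)^2,\qquad G^i_t(x)=\langle f^i_x,e^{-th}f^i_0\rangle.$$

Let $\hat\Pi(z,q)$ be its Laplace-Fourier transform. We define $a$ as in Eq. (2), with $1/g_c=\hat\Pi(0,0)$.

Write $r_t=\sqrt{1+t}$. We call $\phi$ a *packet* of radius $r$ at $y$ if $|\phi(x)|\le C_Nr^{-3}(1+|x-y|/r)^{-N}$ for every $N$. We shall use the following fact repeatedly.

**(P)** If a smooth multiplier $s(k)$ is $O(|k|^j)$ in channel 0, then $e^{-uh}\,s\,e^{-(t-u)h}f^i_y$ is $r_t^{-j}$ times a packet of radius $r_t$ at $y$, for $0\le u\le t$.

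Indeed, the $k$-derivatives of order $N$ of its form factor are bounded by $C_Nr_t^{N-j}e^{-ctk^2}$, and one integrates by parts. The channels $i\geq1$ decay exponentially in $t$.

Expanding near $k=0$ gives $\sum_x\Pi_t(x)=(4\pi t)^{-3/2}[1+O(1/t)]$, and similarly for the second moment. The following two lengths are therefore finite:

$$A=\int_0^\infty t\Big[\sum_x\Pi_t(x)-\frac1{(4\pi t)^{3/2}}\Big]dt,\qquad B=\frac16\int_0^\infty\Big[\sum_xx^2\Pi_t(x)-\frac{3t/2}{(4\pi t)^{3/2}}\Big]dt.\tag{4}$$

By dominated convergence,

$$\frac1{g_c}-\hat\Pi(z,q)=\frac{\sqrt{z+q^2/4}}{4\pi}+Az+Bq^2+o(z+q^2).\tag{5}$$

The effective range is $-8\pi A$. Galilean invariance would require $B=A/4$, and $B-A/4$ is proportional to the second length of Ref. [4].

### C. Approach to the dilute limit

A flat channel with energy $\Omega$, weight $w$ and nonconstant $F=\hat f^2$ adds

$$\big(w^2\|F\|_2^2/4\Omega^2,\ \ w^2\|\nabla F\|_2^2/12\Omega\big)\tag{6}$$

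to $(A,B)$, with norms taken in $d^3k/(2\pi)^3$. Any pair of positive numbers is obtained by choosing $\Omega$ and $w$.

**Lemma 1.** Take two models, each with one band in channel 0. After adding decoupled bands, they are joined by a smooth path of models along which $(A,B)$ moves monotonically on a straight segment. In the channels $i\ge1$ only the weights vary. At either end, for small $\mu$, the added bands have pressure $(2\mu)_+^{5/2}/15\pi^2+O(|\mu|^{7/2})$.

*Proof.* Label the models I and II. In channel 0 take $h=\epsilon_{\rm I}\oplus\epsilon_{\rm II}$ and $f=\cos\theta\,f_{\rm I}\oplus\sin\theta\,f_{\rm II}$, with $0\le\theta\le\pi/2$. Rotate the two bands by $\theta$, so that $\hat f(0)=e_1$. Keep the other channels of I and II, with weights multiplied by $\cos\theta$ and $\sin\theta$ respectively. With $s=\sin^2\theta$,

$$\Pi=(1-s)\Pi_{\rm I}+s\Pi_{\rm II}-s(1-s)(G^0_{\rm I}-G^0_{\rm II})^2.$$

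Unless it vanishes, the last term lowers both $A$ and $B$ by positive multiples of $s(1-s)$. By Eq. (6), one flat channel with weight proportional to $\sin\theta\cos\theta$ compensates both. At either end, one decoupled band is a free Fermi gas and the other decoupled bands are empty. ∎

We also need a *reference model* $\mathcal R$ with $A=B=0$. In channel 0 take $\epsilon_k=k^2/2$ for $|k|\le1$, and a radial $F=\hat f^2$ supported in that ball. Equation (4) gives

$$2\pi^2A=-\int_0^\infty\frac{1-F^2}{k^2}dk,\qquad 12\pi^2B=\int_0^\infty\Big[F'^2-\frac{1-F^2}{k^2}\Big]dk.$$

For $F=(1-k^2)_+$ these equal $-8/3$ and $-4/3$. They remain negative when $\hat f$ is smoothly cut off near $|k|=1$. Adding a flat channel supported in the same ball brings both to zero.

## III. Exact approach

Fix a path as in Lemma 1. Throughout this section,

$$|\mu|\le\kappa^2,\qquad |1/a|\le\kappa,\qquad T=\kappa^{-2},$$

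with $\kappa$ small. Constants $C,c>0$ are uniform along the path and independent of $\kappa$ and $L$.

The limit $L\to\infty$ is taken first. Orbitals are absolutely summable functions on $\mathbb Z^3$, periodized on the torus. At the bounded times that occur, their overlaps with periodic images vanish as $L\to\infty$, and we omit them.

Let $\mathcal K=H-E_0\ge0$. Let $\Psi$ be the square root of the zero-temperature Gibbs state, viewed as a unit vector for the Hilbert-Schmidt product. It is translation invariant, and $\mathcal K\Psi=0$. A *string* of length $m$ is a vector

$$\chi=e^{-t_m\mathcal K}c_{\sigma_m}(\phi_m)\cdots e^{-t_1\mathcal K}c_{\sigma_1}(\phi_1)\Psi,\qquad t_j\ge0.$$

Define $\chi_\sigma$ by deleting the operators of spin $-\sigma$ and replacing each $c_\sigma(\phi)$ by $b(\phi)$.

### A. Gaussian bound

The first lemma combines Lieb's spin-reflection positivity [8] with Newman's route from Lee-Yang zeros to moment bounds [9]. A Lee-Yang theorem for the attractive Hubbard model in a static pairing field appears in Ref. [10]. We need sources at arbitrary times and in arbitrary orbitals. Part (c) is a form of Goto's stability theorem [7].

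**Lemma 2.** Let $H$ have a real, spin-independent one-body part and an interaction $-\sum_\alpha b(\rho_\alpha)^\dagger b(\rho_\alpha)$ with $\rho_\alpha\ge0$.

(a) Vectors obtained from $\Psi$ by applying operators $e^{-t\mathcal K}$ and $b(\rho)$, with $\rho\ge0$, have nonnegative scalar products.

(b) Every string satisfies $\|\chi\|^2\le\|\chi_\uparrow\|\,\|\chi_\downarrow\|\le m^{m/2}\prod_j\|b(\phi_j)\Psi\|$.

(c) If $H\ge0$ on singlet two-particle states, then $H\ge0$.

*Proof.* Write Fock space as a product of two spinless spaces, with signs chosen so that $b(\phi)=c(\phi)\otimes c(\phi)$. Work at positive temperature and apply the Trotter formula, with interaction factors $1+\tau b(\rho_\alpha)^\dagger b(\rho_\alpha)$. Each trace in (a) becomes a positive combination of squares of real spinless traces, which proves (a). The same expansion writes $\|\chi\|^2$ as a positive combination of products of two such traces. The Schwarz inequality then gives the first bound in (b).

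For the second bound, insert factors $1+\alpha_jb(\phi_j)$ and $1+\beta_lb(\phi_l')^\dagger$ at arbitrary times in the *free* trace. By Wick's theorem and the Cauchy-Binet formula, the normalized result is

$$\sum_{|I|=|J|}\alpha^I\beta^J(\det\mathcal G_{IJ})^2=\det\alpha\,\det(\alpha^{-1}+\mathcal G\beta\mathcal G^T).$$

Here $\mathcal G$ is the real matrix of time-ordered contractions, and $\alpha,\beta$ are diagonal. If all variables have positive real part, the last matrix has positive definite real part. The polynomial therefore has no zeros there.

We now use the Lieb-Sokal lemma [11, Prop. 2.2]: if polynomials $P,Q$ have no zeros when all variables have positive real part, then $P(\partial)Q$ has the same property or vanishes identically. An interaction factor is obtained by applying $1+\tau\partial_u\partial_v$ to $e^{ub(\rho_\alpha)^\dagger}e^{vb(\rho_\alpha)}$ at $u=v=0$. These exponentials are products of factors of the type above. By Hurwitz's theorem, the absence of zeros survives setting $u=v=0$, the Trotter limit and the zero-temperature limit.

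Consider a string of $m$ pair operators. Replace each by $1+z\,b(\phi_j)/\|b(\phi_j)\Psi\|$ in both bra and ket, treating vanishing denominators by a limit. The result is an even polynomial $\sum_{j\le m}Z_jz^{2j}$, with $Z_0=1$ and $Z_1\le m^2$. Its zeros are imaginary, so it equals $\prod_{j\le m}(1+\lambda_jz^2)$ with $\lambda_j\ge0$. Hence $Z_m\le(Z_1/m)^m\le m^m$. Applying this to $\chi_\uparrow$ and $\chi_\downarrow$ proves (b).

The same argument in the vacuum gives

$$\Big\|e^{-tH}\prod_jc^\dagger_{\sigma_j}(\phi_j)|0\rangle\Big\|^2\le m^{m/2}\prod_j\|e^{-tH}b(\phi_j)^\dagger|0\rangle\|.$$

Under the hypothesis of (c), the right side stays bounded as $t\to\infty$. This excludes negative eigenvalues. ∎

### B. Density of pairs

For $1\le r\le1/\kappa$ define the norms

$$[\phi]_r^2=\frac1{L^3}\sum_k\frac{|\hat\phi(k)|^2}{k^2+\kappa^2}+\frac{\|\phi\|_1^2}r,\qquad[\phi]=[\phi]_{1/\kappa}\le[\phi]_r.$$

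For a packet of radius $r'\le C/\kappa$, splitting the sum at $|k|=1/r'$ gives $[\phi]_r^2\le C/r'+C/r$.

**Lemma 3.** We have $0\le p\le C\kappa^5$, $n\le C\kappa^3$ and $\|b(\phi)\Psi\|\le C\kappa^2[\phi]^2$. Consequently, every string obeys

$$\|\chi\|\le(Cm)^mW(\chi),\qquad W(\chi)=\prod_j\kappa[\phi_j].\tag{7}$$

*Proof.* Normalize $[\phi]=1$ and let $\phi_x$ be its translates. Put $\tilde h=\max(h-\mu-\kappa^2,M^2\kappa^2)$. Since occupation numbers are at most one,

$$d\Gamma(h-\mu-\kappa^2)\ge d\Gamma(\tilde h)-C_M\kappa^5L^3.$$

Let $\tilde\Pi$ be $\hat\Pi(0,0)$ computed with $\tilde h$. Rescaling $k$ by $\kappa$ gives

$$\tilde\Pi=\frac1{g_c}-\kappa\Big[\frac{\sqrt2M}{3\pi^2}+O(1/M)+o(1)\Big]\qquad(\kappa\to0).$$

Fix $M$ so large that $g\tilde\Pi\le1-\kappa$, and consider

$$\tilde H=d\Gamma(\tilde h)-g\sum_xb_x^\dagger b_x-\varepsilon\kappa\sum_xb(\phi_x)^\dagger b(\phi_x).$$

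Its two-particle Birman-Schwinger kernel has nonnegative entries in position space, since they are time integrals of squared overlaps. Sum over the relative position and use $\tilde h\ge c(k^2+\kappa^2)$ and $|\hat\phi|^2\le1/\kappa$. The norm of the kernel is then at most that of

$$\begin{pmatrix}1-\kappa&C\sqrt{\varepsilon\kappa}\\C\sqrt{\varepsilon\kappa}&C\varepsilon\end{pmatrix},$$

which is at most one for a small fixed $\varepsilon$. Lemma 2(c) gives $\tilde H\ge0$. Its expectation in $\Psi$ yields

$$p+\kappa^2n+\varepsilon\kappa\|b(\phi)\Psi\|^2\le C\kappa^5.$$

The vacuum shows that $p\ge0$. Equation (7) follows from Lemma 2(b). ∎

### C. Equations of motion

Write $h_\mu=h-\mu$ and $\phi_t=e^{-th_\mu}\phi$. Duhamel's formula reads

$$c_\sigma(\phi)e^{-t\mathcal K}=e^{-t\mathcal K}c_\sigma(\phi_t)\pm g\int_0^tds\sum_ye^{-s\mathcal K}c^\dagger_{-\sigma}(P_y\phi_s)\,b_y\,e^{-(t-s)\mathcal K},\tag{8}$$

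with the upper sign for $\sigma=\uparrow$. For pairs, $[b(\rho),H]=b(\mathcal L\rho)+J(\rho)$, where

$$\mathcal L\rho=h_\mu\rho+\rho h_\mu-g\sum_y{\rm tr}(\rho P_y)P_y,\qquad J(\rho)=g\sum_{y,i,\sigma}w_i\,c_\sigma^\dagger(f_y^i)\,c_\sigma(\rho f_y^i)\,b_y.$$

With $\rho_t=e^{-th_\mu}\rho e^{-th_\mu}$, this gives

$$b(\rho)\Psi=e^{-\tau\mathcal K}b(\rho_\tau)\Psi+\int_0^\tau dt\,e^{-t\mathcal K}\Big[g\sum_y{\rm tr}(\rho_tP_y)b_y-J(\rho_t)\Big]\Psi.\tag{9}$$

In scalar products we always move the creation operator to the other vector. The next lemma controls the result.

**Lemma 4.** Let $\chi$ be a string of length $m$, let $W=W(\chi)$, and let $t\le T$. Then

$$\|c_\sigma(f_y^i)e^{-t\mathcal K}\chi\|\le C\sup_\phi\|c_\sigma(\phi)\chi\|+C_m\kappa^2r_t^{1/2}W\le C_m'\kappa r_t^{-1/2}W,\tag{10}$$

where $\phi$ ranges over packets of radius $r_t$ at $y$.

*Proof.* Let $M_m$ be the best constant bounding the left side by $\kappa r_t^{-1/2}W$. In this proof $K_m$ denotes constants at most $(Cm+C)^{m+2}$. By Eq. (7), $M_m\le K_m\kappa^{-1/2}$.

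For any orbital $\psi$, let $\Xi=c_\sigma(\psi)e^{-t\mathcal K}\chi$. Apply Eq. (8) and take the scalar product with $\Xi$, which is a string of length $m+1$:

$$\|\Xi\|^2\le\|\Xi\|\,\|c_\sigma(\psi_t)\chi\|+K_mM_{m+1}\kappa^4W^2\,[\psi]\int_0^tr_s^{-1/2}\|\psi_s\|_1ds.$$

Now decompose $f=e^{-th}f+\int_0^the^{-uh}f\,du$. By (P), the product of $[\psi]$ and the integral is at most $Cr_t$ for the first piece, and at most $Cr_u^{-3}$ for $\psi=he^{-uh}f$. Also $\int_0^tr_u^{-3/2}du\le Cr_t^{1/2}$. Adding the pieces gives the first inequality in (10), with $C_m=K_mM_{m+1}^{1/2}$.

Since $\kappa r_t\le2$, it follows that $M_m\le K_m(1+M_{m+1}^{1/2})$. The initial bound makes the remainder $\max(1,M_{m+j})^{2^{-j}}$ tend to one under iteration. Hence $M_m\le\prod_{j\ge0}(2K_{m+j})^{2^{-j}}$, which is finite and independent of $\kappa$. ∎

### D. Suppression of three-body encounters

Equation (7) bounds the probability of three neighboring fermions by $C\kappa^6$. This is exactly the order of the lattice correction to the pressure. We need a strictly higher power, and the Pauli principle supplies it. The suppression is familiar from the three-body problem [12], but here it must hold at finite density.

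**Lemma 5.** There is $\delta\in(0,\frac12]$ such that, for $t\le T$,

$$\|c_\sigma(f_y^i)e^{-t\mathcal K}b_0\Psi\|\le C\kappa^3r_t^{-1/2}\big(\kappa(r_t+|y|)\big)^\delta.\tag{11}$$

*Proof. Step 1: motion of one resonant pair.* Let $S_t=e^{-t\mathcal L}$, evaluated at $\mu=0$ and $g=g_c$. For $\rho\ge0$ define

$$D_\rho(s,x)=g_c{\rm tr}(P_xe^{-sh}\rho e^{-sh}),$$

$$\ell(\rho)=\int_0^\infty ds\sum_xD_\rho,\qquad\ell'(\rho)=\int_0^\infty ds\sum_x(s+x^2)^{1/4}D_\rho.$$

Then $\ell(\rho)={\rm tr}(Q\rho)$ for a multiplier $0\le Q(k)\le C/k^2$, and $k^2Q(k)\to g_ce_1e_1^T$ as $k\to0$.

Consider a random walk in time and space. Its first point has law $D_\rho/\ell(\rho)$, and its steps have probability density $g_c\Pi_s(x)$. Let $U_\rho$ be $\ell(\rho)$ times the expected counting measure of its points. The Dyson series is

$$S_t\rho=e^{-th}\rho e^{-th}+\sum_x\int_{s\le t}U_\rho(ds,x)\,e^{-(t-s)h}P_xe^{-(t-s)h}.\tag{12}$$

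Thus $S_t$ preserves positivity and $\ell$. Moreover, $D_{S_t\rho}/\ell$ is the law of the first point after time $t$, with time counted from $t$.

A step lasts longer than $\tau$ with probability comparable to $1/r_\tau$, and at most one step straddles $t$. Therefore

$$\sum_x\int_{s\le t}\frac{U_\rho(ds,x)}{r_{t-s}}\le C\ell(\rho),\qquad U_\rho(s\le t)\le Cr_t\,\ell(\rho).\tag{13}$$

Let $[\rho]_r$ be the infimum of $\sum_j|\lambda_j|[\phi_j]_r^2$ over all representations $\rho=\sum_j\lambda_j\phi_j\phi_j^T$, with integrals allowed. For $r\le R\le1/\kappa$ and $t\le R^2$,

$$\begin{aligned}
[S_t\rho]_R&\le C[\rho]_r+C\ell(\rho),\\
[S_{R^2}\rho]_R&\le C(r/R)[\rho]_r+C\ell(\rho),\\
\ell'(S_{R^2}\rho)&\le\ell'(\rho)+CR^{1/2}\ell(\rho).
\end{aligned}\tag{14}$$

The first two bounds follow from (P), (12) and (13). For the third, a step conditioned to last longer than $\tau\le R^2$ has mean $(s+x^2)^{1/4}$ at most $CR^{1/2}$. Given their durations $s$, the earlier steps are independent and centered, with variances at most $C(1+s)$. Their total mean-square displacement is thus at most $CR^2$.

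Call $\rho$ *$(r,M)$-localized* if $[\rho]_r\le M\ell(\rho)$ and $\ell'(\rho)\le Mr^{1/2}\ell(\rho)$. For such a matrix put $R=\Lambda r$ and $\tilde\rho=S_{R^2}\rho$. By (14), $\tilde\rho$ is $(R,M_0)$-localized once $\Lambda$ is large enough in terms of $M$. The constant $M_0$ does not depend on $M$.

*Step 2: one orbital carries most of the weight.* We claim that, for large $\Lambda$, there is $\phi$ with

$$\phi\phi^T\le\tilde\rho,\qquad\ell(\phi\phi^T)=\tfrac23\ell(\rho).\tag{15}$$

Let $\psi=e^{-R^2h}f_0^0$ and $v=Q\psi/\langle\psi,Q\psi\rangle^{1/2}$. We bound $\langle v,\tilde\rho v\rangle$ from below by keeping only channel 0 in the last term of (12).

First let the walk start at a point with $s+x^2=o(R^2)$, and let $R\to\infty$. Measure lengths in units of $R$ and times in units of $R^2$. Relative to the starting point, the counting measure has transform $(1-g_c\hat\Pi)^{-1}$. By Eq. (5) and the continuity theorem, this measure divided by $R$ converges to $(4\pi/g_c)(\pi s)^{-1/2}ds$ times a Gaussian in $x$, of variance $s/2$ per direction. Also, locally uniformly,

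$$R\,\langle v,e^{-(1-s)R^2h}f^0_{Rx}\rangle^2\to g_c\frac{V_{2-s}(x)^2}{V_2(0)},\qquad V_\tau(x)=\int_{\mathbb R^3}\frac{d^3k}{(2\pi)^3}\frac{e^{ik\cdot x-\tau k^2/2}}{k^2}.$$

The Gaussian average of $V_{2-s}$ is $V_{2-s/2}(0)$, and $V_\tau(0)=(2\pi)^{-3/2}\tau^{-1/2}$. By Jensen's inequality, the limiting contribution per unit weight is at least

$$\int_0^1\frac{4\pi\,ds}{\sqrt{\pi s}}\frac{V_{2-s/2}(0)^2}{V_2(0)}=\frac2\pi\int_0^1\frac{ds}{\sqrt s\,(2-s/2)}=\frac{2\ln3}\pi>\frac23.$$

By Markov's inequality, starting points with $s+x^2>\varepsilon R^2$ have probability at most $M\Lambda^{-1/2}\varepsilon^{-1/4}$. Choosing $\varepsilon$ small and then $\Lambda$ large gives $\langle v,\tilde\rho v\rangle\ge\frac23\ell(\rho)$.

Set $\phi=\tilde\rho v/\langle v,\tilde\rho v\rangle^{1/2}$. The Schwarz inequality gives both $\phi\phi^T\le\tilde\rho$ and $\langle\phi,Q\phi\rangle\ge\langle v,\phi\rangle^2=\langle v,\tilde\rho v\rangle$. Scaling $\phi$ down proves (15). Testing $\phi\phi^T\le\tilde\rho$ on the unit ball of the dual norm also gives $[\phi]_R^2\le[\tilde\rho]_R$.

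*Step 3: the Pauli principle.* Define

$$\rho'=\sqrt2\,(\tilde\rho-\phi\phi^T)+\phi\phi^T/\sqrt2\ \ge0.$$

Since $b(\phi)^2=0$,

$$b(\rho')^2=b(\tilde\rho)^2+b(\tilde\rho-\phi\phi^T)^2,\qquad\ell(\rho')^2=\tfrac89\,\ell(\rho)^2.\tag{16}$$

The two-pair operator has increased in the sense of Lemma 2(a), while the weight has decreased. The matrix $\rho'$ is $(R,3M_0)$-localized. For $M\ge3M_0$, the construction can therefore be repeated with a fixed $\Lambda\ge2$.

*Step 4: iteration in the many-body state.* Let $f=f^i_0$, for any channel $i$. Let $\varphi$ be $r^{1/2}$ times a packet of radius $r$ at $y$, and put $R_0=r+|y|$. We may assume $\kappa R_0\le1$, since otherwise (11) follows from (10). Set

$$\Phi=b(f)b(\varphi)\Psi,\qquad\rho^{(0)}=P_0+ff^T+\varphi\varphi^T.$$

The packet bounds give $1\le\ell(\rho^{(0)})\le C$, and show that $\rho^{(0)}$ is $(R_0,M)$-localized for a fixed $M$. Construct $\rho^{(j)}$ at the scales $R_j=\Lambda^jR_0\le1/\kappa$. With $t_j=R_1^2+\dots+R_j^2$, let

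$$I_j=\langle\Phi,e^{-t_j\mathcal K}b(\rho^{(j)})^2\Psi\rangle.$$

Lemma 2(a) gives $\|\Phi\|^2\le I_0$. Along $\rho=S_t\rho^{(j)}$, the commutation relations give

$$\frac d{dt}e^{-t\mathcal K}b(\rho)^2\Psi=2e^{-t\mathcal K}\Big\{g\sum_yb(\rho P_y\rho)b_y+\big(J(\rho)+b(\partial_t\rho+\mathcal L\rho)\big)b(\rho)\Big\}\Psi.$$

Take the scalar product with $e^{-t_j\mathcal K}\Phi$ and integrate over $0\le t\le R^2$, where $R=R_{j+1}$. Write $\ell_j=\ell(\rho^{(j)})$. There are three terms.

- The first is nonnegative, by Lemma 2(a).
- In the $J$ term, Eq. (10) bounds the left vector by $C\kappa^5r_t^{-1/2}$. Equations (7) and (14), with $\|\phi\|_1\le R^{1/2}[\phi]_R$, bound the sum over $y$ of the right vectors by $C\kappa^5R^{1/2}\ell_j^2$. The integral is $O(\kappa^{10}R^2\ell_j^2)$.
- In the last term, $\partial_t\rho+\mathcal L\rho=-2\mu\rho-(g-g_c)\sum_y{\rm tr}(\rho P_y)P_y$, with $|g-g_c|\le C\kappa$. By (7), (13) and (14), the integral is $O(\kappa^9R\ell_j^2)$.

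Together with (16), these bounds give

$$I_j\le I_{j+1}+C\kappa^8(8/9)^j\,\kappa R_{j+1}.$$

At the last index $j_*$, Eq. (7) gives $I_{j_*}\le C\kappa^8(8/9)^{j_*}$. The errors grow geometrically in $j$, so their sum obeys the same bound. Hence $\|\Phi\|^2\le C\kappa^8(\kappa R_0)^{4\delta}$, with $4\delta=\ln(9/8)/\ln\Lambda$.

Finally, Lemma 2(b) gives

$$\|c_\sigma(\varphi)b(f)\Psi\|^2\le\|\Phi\|\,\|b(f)\Psi\|\le C\kappa^6(\kappa R_0)^{2\delta}.$$

Inserting this in the first inequality of (10), with $r=r_t$, proves (11). ∎

### E. Spectrum of the pair field

Let $\nu(d\omega,dq)$ be the joint spectral measure of $\mathcal K$ and momentum in the vector $b_0\Psi$. Its total mass is at most $C\kappa^4$. Put $\lambda=\omega+\sum_j(1-\cos q_j)$.

**Lemma 6.** For $r\ge1$, $\ \nu(\lambda\ge r^{-2})\le C\kappa^4(\kappa r)^{2+\delta/2}$.

*Proof.* We may assume that $\kappa r$ is small. Choose an integer $N\ge6/\delta$, and put $F=(1-e^{-r^2\lambda})^N$ and $\tau=r^2(\kappa r)^{-\delta/2}$. Take the scalar product of Eq. (9), for $\rho=P_0$, with $Fb_0\Psi$.

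In the boundary term use $F\le r^{2N}\lambda^N$. By (P) and (7), each factor $\lambda$ acting on $e^{-\tau\mathcal K}b(\rho_\tau)\Psi$ costs $C/\tau$. This term is therefore at most $C\kappa^4r^{2N}\tau^{-N-1/2}$.

The vector $Fb_0\Psi$ is a finite combination of vectors $e^{-jr^2\mathcal K}b_x\Psi$, averaged over $x$ with packets of radius at most $Cr$. By (7) and (11), the $J$ term is at most

$$C\kappa^6(\kappa\sqrt\tau)^\delta\int_0^\tau\frac{dt}{r_t}\le C\kappa^5(\kappa\sqrt\tau)^{1+\delta}.$$

The remaining terms combine into the integral of $F$ against $\nu$, with the factor

$$1-g\int_0^\tau e^{(2\mu-\omega)t}\sum_y\Pi_t(y)e^{iq\cdot y}dt\ \ge\ 1-g_c\hat\Pi(\omega,q)-C\kappa\ \ge\ c\min(1,\sqrt\lambda)-C\kappa.$$

The first inequality uses that the Fourier transform of $\Pi_t$ is nonnegative. The second uses Eq. (5) near $\lambda=0$, and the strict inequality $\hat\Pi(\omega,q)<\hat\Pi(0,0)$ elsewhere.

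The term $C\kappa$ can be absorbed except where $\lambda\le C'\kappa^2$, and there $F\le C(\kappa r)^{2N}$. Altogether,

$$r^{-1}\nu(\lambda\ge r^{-2})\le C\big(\kappa^5(\kappa r)^{2N}+\kappa^4r^{2N}\tau^{-N-1/2}+\kappa^5(\kappa\sqrt\tau)^{1+\delta}\big).$$

Our choices of $N$ and $\tau$ give the claim. ∎

## IV. Results

### A. Variation of the pressure

A dot now denotes $d/d\theta$ along a path, at fixed $\mu$ and $a$. The following is a version of the first-order relation of Ref. [4], with a remainder that is uniform in the volume.

**Proposition.** Along a path of Lemma 1, for almost every $\theta$,

$$\dot p=-\dot AX-\dot BY+O(\kappa^{6+\delta/4}),\tag{17}$$

where $X=g^2\int_{\lambda\le1}(\omega-2\mu)\,d\nu$ and $Y=g^2\int_{\lambda\le1}q^2d\nu$ are both $O(\kappa^6)$.

*Proof.* The finite-volume pressure is Lipschitz in $\theta$. The Hellmann-Feynman theorem gives

$$\dot p=\dot g\|b_0\Psi\|^2+2g\langle b_0\Psi,b(\dot P_0)\Psi\rangle-L^{-3}\langle d\Gamma(\dot h)\rangle.\tag{18}$$

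At fixed $a$, $\dot g=-g^2\int_0^\infty dt\sum_y\dot\Pi_t(y)$. Write $\dot\Pi=\dot\Pi^P+\dot\Pi^h$ for the variations due to $P$ and $h$. Put $\mathcal C_t(y)=e^{2\mu t}\langle b_0\Psi,e^{-t\mathcal K}b_y\Psi\rangle$.

*Interaction term.* Apply (9) with $\rho=\dot P_0$ and $\tau=T$. By (P), $\rho_t$ is $r_t^{-2}$ times a finite sum of products of packets. The boundary term is $O(\kappa^7)$. By (7) and (11), the $J$ term is at most $C\kappa^{6+\delta}\int_0^\infty r_t^{-3+\delta}dt$, and the integral converges. The second term of (18) is therefore

$$g^2\int_0^Tdt\sum_y\dot\Pi^P_t(y)\,\mathcal C_t(y)+O(\kappa^{6+\delta}).\tag{19}$$

*Kinetic term.* We have $L^{-3}\langle d\Gamma(\dot h)\rangle=\sum_{\sigma,e}\langle c_\sigma(e)\Psi,c_\sigma(\dot he)\Psi\rangle$, where $e$ runs over the basis orbitals at the origin. Apply (8) to the right vector, with $t=T$. Since $\dot h=O(k^4)$, the boundary term is at most $CnT^{-2}=O(\kappa^7)$. By translation invariance the rest equals

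$$g\sum_\sigma\pm\int_0^Tds\,\langle c_{-\sigma}(f)e^{-s\mathcal K}c_\sigma(\dot hf_s)\Psi,\,b_0\Psi\rangle,$$

where $f=f^0_0$ and $f_s=e^{-sh_\mu}f$. Apply (8) again, to $c_{-\sigma}(f)e^{-s\mathcal K}$. By (7) and (11), its integral term contributes at most

$$C\kappa^{6+\delta}\int_0^Tds\,r_s^{-9/2}\int_0^sdu\,r_u^{-1/2+\delta}=O(\kappa^{6+\delta}).$$

We are left with $g\int_0^Tds\,\langle b_0\Psi,e^{-s\mathcal K}b(\rho^s)\Psi\rangle$, where $\rho^s=\dot hf_sf_s^T+f_sf_s^T\dot h$.

Now use (9) with $\tau=T-s$. At total time $t$, the evolved matrix is $r_t^{-4}$ times a sum of products of packets. The boundary terms integrate to $O(\kappa^7)$. The $J$ terms are at most $C\kappa^{6+\delta}\int_0^\infty t\,r_t^{-5+\delta}dt$. In the main term, the integral over $s$ at fixed $t$ is Duhamel's formula for $-\partial_\theta e^{-th_\mu}$. The last term of (18), including its sign, is thus (19) with $\dot\Pi^h$ in place of $\dot\Pi^P$.

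*Expansion.* By (P), $\sum_y|\dot\Pi_t(y)|(t+y^2)^\alpha\le Cr_t^{2\alpha-5}$ for each fixed $\alpha\geq0$. In particular, times $t>T$ contribute $O(\kappa^7)$ to the $\dot g$ term. Hence

$$\dot p=g^2\int_0^Tdt\sum_y\dot\Pi_t(y)\int\big(e^{(2\mu-\omega)t}\cos(q\cdot y)-1\big)d\nu+O(\kappa^{6+\delta}).$$

By Lemma 6, the region $\lambda>1$ contributes $O(\kappa^{6+\delta/2})$. A dyadic sum of the same lemma gives

$$\int_{\lambda\le1}(\lambda+\kappa^2)^\alpha d\nu\le C\kappa^{4+2\alpha},\qquad1\le\alpha\le1+\delta/8.$$

This bounds $X$ and $Y$. For $\lambda\le1$, the integrand in parentheses equals $-(\omega-2\mu)t-\frac12(q\cdot y)^2$, with an error at most $C((\lambda+\kappa^2)(t+y^2))^{1+\delta/8}$. That error integrates to $O(\kappa^{6+\delta/4})$. Extending the remaining time integrals to infinity costs $O(\kappa^7)$. Cubic symmetry and Eq. (4) then give (17). ∎

### B. Unitary limit and crossover region

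**Theorem.** There is a function $\xi(\eta)$, independent of the lattice, with the following properties. The estimates hold as $n\to0$, uniformly on bounded intervals of $\eta$.

**(i)** For every admissible dispersion,
$$\xi_n(\eta)=\xi(\eta)+O(n^{1/3}).$$

**(ii)** If two admissible dispersions have the same $A$ and $B$, their values of $\xi_n(\eta)$ differ by $O(n^{1/3+\gamma})$ for some $\gamma>0$. If $A=B=0$, then for some $\gamma>0$,
$$\xi_n(\eta)=\xi(\eta)+O(n^{1/3+\gamma}).$$

**(iii)** If $A\ne0$ and $AB\ge0$, the error in (i) cannot be replaced by $o(n^{1/3})$.

**(iv)** There are admissible dispersions with $A=B=0$, and admissible dispersions with $A,B<0$.

*Proof of (i) and (ii).* Integrate (17) along the path of Lemma 1. The added free bands cancel up to $O(\kappa^7)$. The pressures of the two end models therefore differ by $O(\kappa^6)$. If their lengths $A,B$ agree, the difference is $O(\kappa^{6+3\gamma})$, with $\gamma=\delta/12$.

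Now take the reference model $\mathcal R$. Its interacting momenta satisfy $|k|<1$, so there is no umklapp scattering. The other modes are decoupled and empty. For rational $s>1$, replace $\hat f^i(k)$ by $\hat f^i(sk)$ and $\Omega$ by $\Omega/s^2$. The result is an exact dilation of $\mathcal R$. It still has $A=B=0$, and its pressure is $s^{-5}p_{\mathcal R}(s^2\mu,a/s)$. For $s=2$, the comparison just proved gives

$$|p_{\mathcal R}(\mu,a)-2^{-5}p_{\mathcal R}(4\mu,a/2)|\le C\kappa^{6+3\gamma}.$$

The sequence $2^{5j}p_{\mathcal R}(4^{-j}\mu,2^ja)$ thus converges geometrically to a limit $p_\infty(\mu,a)$, and $p_{\mathcal R}=p_\infty+O(\kappa^{6+3\gamma})$. By Lemma 3, the limit is locally Lipschitz in $\mu$ and $1/a$. The comparison for general rational $s$ then gives $p_\infty(s^2\mu,a/s)=s^5p_\infty(\mu,a)$ for all $s>0$.

Comparing any admissible Hubbard model with $\mathcal R$, we obtain

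$$p=p_\infty+O(\kappa^6),\qquad\text{and}\qquad p=p_\infty+O(\kappa^{6+3\gamma})\ \text{ if }A=B=0.\tag{20}$$

Define $e_\infty(n,a)=\sup_\mu(\mu n-p_\infty)$. By homogeneity, $\xi=e_\infty/(\frac35nE_F)$ depends only on $\eta$.

It remains to locate the suprema. The concave function $\mu n-p$ is at least $-Ck_F^5$ at $\mu=0$. For a large fixed $M$ it is smaller at $\mu=\pm Mk_F^2$, because $p$ is at least the free pressure. The same holds for $p_\infty$. All suprema are therefore attained at $|\mu|\le Mk_F^2$, where the pressure estimates apply with $\kappa$ a fixed multiple of $k_F$. Dividing by $nE_F$ proves (i) and (ii).

*Proof of (iii).* Take $a=1/\kappa$ and $\mu=-\kappa^2/4$. The inequality $-gb^\dagger b\le\Delta^2/g-\Delta(b+b^\dagger)$ gives the BCS lower bound

$$p\ge\Delta^2\big(\hat\Pi(\kappa^2/2,0)-1/g\big)-C\Delta^4\kappa^{-3}.$$

By (5), the coefficient of $\Delta^2$ is at least $c\kappa$. Taking $\Delta$ to be a small multiple of $\kappa^2$ gives $p\ge c\kappa^5$. By (17), this bound holds along the whole path from $\mathcal R$ to the given lattice.

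At $g=g_c$ and $\mu<0$, Lemma 2(c) gives $H\ge0$. Hence $p\le(g-g_c)\|b_0\Psi\|^2$, so $\nu$ has mass at least $c\kappa^4$. Since $\omega\ge0$ and $\mu=-\kappa^2/4$, we get $X\ge c\kappa^6$, while $Y\ge0$. When $AB\ge0$, the two terms of (17) cannot cancel. For $A\ne0$ it follows that $|p-p_\infty|\ge c\kappa^6$.

Both pressures vanish at $\mu=-\kappa^2$, by Lemma 2(c). By convexity and Lemma 3, the densities conjugate to $\mu=-\kappa^2/4$ lie between $c\kappa^3$ and $C\kappa^3$. At these densities $\eta$ is bounded. An error $o(n^{1/3})$ in (i) would then imply $p-p_\infty=o(\kappa^6)$, a contradiction.

*Proof of (iv).* Suppose $\epsilon_k=k^2/2$ for $|k|\le1$, and put $u=(2\epsilon_k)^{-1/2}$. With integrals over the rest of the zone, Eq. (4) becomes

$$(2\pi)^3A=\int_{|k|>1}u^4\,d^3k-4\pi,\qquad3(2\pi)^3B=\int_{|k|>1}|\nabla u|^2d^3k-4\pi.$$

For $u=\max(1/|k|,1/k_0)$, the right sides are $8\pi^3/k_0^4-16\pi/(3k_0)$ and $-4\pi/k_0$. Thus $B<0$, while $A>0$ at $k_0=2$ and $A<0$ at $k_0=3$. These signs survive a slight smoothing, so $k_0=3$ gives an example with $A,B<0$.

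Next add $\beta N^{-1}\vartheta(k)\sum_j\cos Nk_j$ to $u$, where $\vartheta$ is a smooth cubic-symmetric bump supported where $u$ is constant. For large integer $N$, this changes $A$ by $O(1/N)$ and $B$ by $c\beta^2+O(1/N)$. Choose $\beta_0$ large and then $N$ large. On the rectangle $2\le k_0\le3$, $0\le\beta\le\beta_0$, the length $A$ has opposite signs on one pair of sides and $B$ on the other. The Poincaré-Miranda theorem gives a common zero. ∎

## V. Outlook

The mean-field energy of Ref. [1] contains the Hartree term $-gn^2/4$. It has the same order as the leading lattice correction, and it depends on the bare coupling. Equation (17) shows that the exact theory has no independent term of this kind. The high-energy part of the band does matter, as Privitera and Capone observed, but at leading order it acts only through $A$ and $B$. Both can be tuned in a two-body calculation while keeping the on-site attraction.

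Several questions remain open. The exponent $\gamma$ is not explicit and may depend on the lattices compared, whereas an error of order $n^{2/3}$ is expected when $A=B=0$ [4, 5]. We have not shown that $X/\kappa^6$ and $Y/\kappa^6$ converge, and our proof of sharpness uses the BEC side. The function $\xi$ is constructed as a limit of regularized models, and we have not identified it with the energy density of the quadratic form in Ref. [7]. Positive temperatures and nonsmooth dispersions, including the truncated parabolic bands of Ref. [1], are not covered.

## VI. Conclusions

For every admissible dispersion, the exact ground-state energy of the attractive Hubbard model, in Fermi-gas units, approaches a universal limit with error $O(n^{1/3})$. This holds at unitarity and on any bounded interval of the crossover, and the exponent is optimal. Two lengths of the two-body problem determine the leading correction. On lattices where both vanish, the convergence is faster by a power of the density.

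## References

1. A. Privitera and M. Capone, *Lattice approaches to dilute Fermi gases: Legacy of broken Galilean invariance*, arXiv:1112.0587.
2. E. Burovski, N. Prokof'ev, B. Svistunov, and M. Troyer, New J. Phys. **8**, 153 (2006).
3. J. Carlson, S. Gandolfi, K. E. Schmidt, and S. Zhang, Phys. Rev. A **84**, 061602(R) (2011).
4. F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012), arXiv:1204.3204.
5. P. Jeszenszki *et al.*, *Eliminating the wave function singularity for ultracold atoms by similarity transformation*, arXiv:2002.05987.
6. T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).
7. Y. Goto, *Stability and thermodynamic limit of N+M fermion systems with point interactions*, arXiv:2612.22150.
8. E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
9. C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).
10. C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.
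11. E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).
12. D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. A **71**, 012708 (2005).
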